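# Framed Cord Algebras of Knots in Closed 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Cui and Wang's braid presentation of the framed cord algebra from $S^1\times S^2$ to every open book of every closed oriented 3-manifold, and we lift it to noncommuting coefficients. The lifted invariant is finitely generated exactly when the manifold has finite fundamental group or the knot is a spherical braid, and it is then finitely presented. For commuting coefficients, Cui and Wang conjectured finite generation for all non-local knots in $S^1\times S^2$. We disprove this in every homology class, and prove it for odd winding number once $2$ is inverted.

## 1. Introduction

An invariant defined by skein relations makes sense in every 3-manifold. To compute with it, however, one needs explicit generators and relations, preferably finitely many. This paper deals with both needs for Ng's framed cord algebra.

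For knots in $S^3$, Ng [11, 12] derived a finite presentation from a braid group action. Cui and Wang [7] treated $S^1\times S^2$ by means of braids in an annulus. They defined an algebra $HC_0$ by infinite matrices, checked its invariance under Markov moves, and identified it with the cord algebra. They showed that it is finitely generated for torus knots but not for local knots, that is, knots contained in a ball. They conjectured that local knots are the only exceptions [7, Conjecture 1].

There is also a finer invariant, in which the coefficients $\lambda,\mu$ do not commute with cords. Its braid presentation in $S^3$ is in [9, 13], and Berest, Eshmatov and Yeung [3] related that presentation to the knot group algebraically. Cieliebak, Ekholm, Latschev and Ng [5] defined the finer invariant in any oriented 3-manifold. We know of no earlier braid presentation for a general open book, and of no earlier progress on the conjecture.

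Our first result, Theorem 1, presents the finer invariant for any closed braid in any open book. The main theorem of [7] is the case of an annular page, trivial monodromy and commuting coefficients. No Markov theorem is needed.

Our second result, Theorem 2, lists all knots in closed oriented 3-manifolds for which this invariant is finitely generated. In $S^1\times S^2$ they are the knots transverse to a fibration by spheres.

Our third result, Theorem 3, concerns commuting coefficients. It settles finite generation in every manifold other than $S^1\times S^2$ and $\mathbb{RP}^3\#\mathbb{RP}^3$. In $S^1\times S^2$ it shows that the conjecture of [7] fails for every winding number. Over a field, the conjecture holds for all knots of a given winding number precisely when that number is odd and the characteristic is not $2$.

Section 2 sets up cord algebras, open books and an action on a free algebra. In Section 3 we define the invariant, give examples, and prove Theorem 1. Sections 4.1–4.3 contain the proof of Theorem 2, and Section 4.4 completes that of Theorem 3. Section 4.5 draws consequences for torus knots and augmentations, and states what remains open.

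## 2. Open books and actions on free algebras

Throughout, $M$ is a closed connected oriented 3-manifold and $K\subset M$ is a framed oriented knot with exterior $X$. We put $\pi=\pi_1(X,x_0)$ with $x_0\in\partial X$, and write $l,m\in\pi$ for the longitude and meridian. Paths are composed from left to right.

Let $R=\mathbb Z[\lambda^{\pm1},\mu^{\pm1}]$. An *$R$-ring* is a unital ring with a homomorphism from $R$, whose image need not be central.

### 2.1. The framed cord algebra

**Definition 1.** Let $\widehat A(K)$ be the $R$-ring with generators $[g]$, $g\in\pi$, and relations
$$[1]=1+\mu,\qquad [lg]=\lambda[g],\qquad [gl]=[g]\lambda,\qquad [gh]+[gmh]=[g][h].\tag{2.1}$$
Let $A(K)$ be its quotient in which $\lambda$ and $\mu$ are made central.

Taking $g=1$ or $h=1$ gives $[mh]=\mu[h]$ and $[gm]=[g]\mu$. With $\kappa_1=1$ and $\kappa_{-1}=\mu^{-1}$, it follows that
$$[gm^{\varepsilon}h]=-[gh]+[g]\kappa_\varepsilon[h],\qquad \varepsilon=\pm1.\tag{2.2}$$

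**Remark 1.** Our signs are those of [7, 12], whereas [5] uses $1-\mu$ and a difference of cords. The algebra of [7] has a further central variable $\Gamma$, with $[1]=(1+\mu)\Gamma$ and $[gh]+[gmh]=\Gamma^{-1}[g][h]$. Rescaling every generator by $\Gamma$ identifies it with $A(K)\otimes\mathbb Z[\Gamma^{\pm1}]$. By [7, Theorem 8], the conjecture of [7] therefore asserts that $A(K)$ is a finitely generated ring for every non-local $K\subset S^1\times S^2$.

### 2.2. Closed braids in open books

Let $\Sigma$ be a compact connected oriented surface with $b\ge1$ boundary circles, and mark one point $z_s$ on each circle. Fix disjoint, positively parametrized discs $D_1,\dots,D_n$ in the interior of $\Sigma$. Let $p_i$ be the center of $D_i$, and mark the point $q_i\in\partial D_i$ with parameter $1$.

Let $\varphi$ be a diffeomorphism of $\Sigma$ that fixes $\partial\Sigma$ pointwise and permutes the parametrized discs. We write $\varphi(D_i)=D_{\varphi(i)}$. Form the mapping torus $\Sigma\times[0,1]/(x,1)\sim(\varphi(x),0)$, and fill its boundary with solid tori so that each loop $\{z_s\}\times[0,1]$ bounds a meridian disc. Call the result $M_\varphi$.

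If $\varphi$ permutes the discs in a single cycle, the arcs $\{p_i\}\times[0,1]$ form a knot. The arcs $\{q_i\}\times[0,1]$ form a longitude $l_0$ of it. For $f\in\mathbb Z$, let $K_{\varphi,f}$ be this knot framed by $l=l_0m^f$.

Every $M$ has an open book decomposition [1], and every knot is isotopic to a closed braid in any given open book [15]. Hence every pair $(M,K)$ has the form $(M_\varphi,K_{\varphi,f})$.

### 2.3. Actions on free algebras

Let $\Sigma_n$ be $\Sigma$ with the open discs removed, and let $\Pi$ be its fundamental groupoid on the marked points $q_i,z_s$. A *cord* is an element of $\Pi$ running from some $q_i$ to some $q_j$. Let $m_k$ be the loop $\partial D_k$ at $q_k$.

Choose $n$ disjoint arcs, called *cuts*, which join the circles $\partial D_k$ to $\partial\Sigma$ and miss the marked points. A path is *standard* if it can be drawn disjoint from the cuts. Cutting $\Sigma_n$ gives a copy of $\Sigma$, so the standard paths between two given marked points correspond to the elements of $\pi_1(\Sigma)$.

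By van Kampen's theorem, $\Pi$ is obtained from the groupoid of standard paths by freely adjoining $m_1,\dots,m_n$. The *length* of a path is the least number of letters $m_k^{\pm1}$ needed to write it.

Let $\mathcal A$ be the $R$-ring freely generated by symbols $a_\eta$, one for each nonconstant standard cord $\eta$. For a constant cord put $a_\eta=1+\mu$.

A *skein function* is a map $F$ from cords to an $R$-ring which sends constant cords to $1+\mu$ and satisfies $F(\gamma\delta)+F(\gamma m_k\delta)=F(\gamma)F(\delta)$ whenever $\gamma$ ends and $\delta$ begins at $q_k$. As in (2.2),
$$F(\gamma m_k^\varepsilon\delta)=-F(\gamma\delta)+F(\gamma)\kappa_\varepsilon F(\delta).\tag{2.3}$$

The next lemma extends [7, Theorem 2]. Operators like those in its proof also underlie the construction in [3].

**Lemma 1.** *A skein function is determined by its values on standard cords. There is a skein function $\langle\,\cdot\,\rangle$ with values in $\mathcal A$ such that $\langle\eta\rangle=a_\eta$ for standard $\eta$.*

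**Proof.** The first claim follows from (2.3) by induction on length.

For each marked point $x$, let $V_x$ be the free right $\mathcal A$-module with a basis vector $v_\delta$ for each standard path $\delta$ from $x$ to one of the $q_j$. A standard path $\gamma$ from $x$ to $y$ acts as the map $V_y\to V_x$, $v_\delta\mapsto v_{\gamma\delta}$.

Let $v_k\in V_{q_k}$ be the basis vector of the constant path. Define a right linear map $\xi_k:V_{q_k}\to\mathcal A$ by $\xi_k(v_\delta)=a_\delta$, and let $m_k$ act by
$$v\mapsto -v+v_k\,\xi_k(v).$$
Since $\xi_k(v_k)=1+\mu$, this map has the inverse $v\mapsto-v+v_k\mu^{-1}\xi_k(v)$. We obtain an action of $\Pi$. For a cord $\eta$ from $q_i$ to $q_j$, set $\langle\eta\rangle=\xi_i(\eta v_j)$. The skein relation holds because $1+m_k$ acts as $v_k\xi_k$. ∎

Thus $R$-ring homomorphisms $\mathcal A\to T$ correspond to skein functions with values in $T$. In particular, $\varphi$ acts on $\mathcal A$ by $\langle\eta\rangle\mapsto\langle\varphi(\eta)\rangle$, and (2.3) computes this action.

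## 3. The framed knot invariant

From here on, $\varphi$ permutes the discs in a single cycle.

### 3.1. Definition of the invariant

Put $c_1=\lambda\mu^{-f}$ and $c_i=1$ for $i>1$.

**Definition 2.** Let $\widehat{HC}_0(\varphi;f)$ be the quotient of $\mathcal A$ by the relations
$$\langle\gamma\delta\rangle=c_i\,\langle\varphi(\gamma)\,\delta\rangle,\tag{L}$$
$$\langle\gamma\delta\rangle=\langle\gamma\,\varphi(\delta)\rangle\,c_j^{-1}.\tag{R}$$
Here $1\le i,j\le n$ and $1\le s\le b$, while $\gamma$ is a standard path from $q_i$ to $z_s$ and $\delta$ is a standard path from $z_s$ to $q_j$.

**Remark 2.** Let $\Sigma$ be an annulus and let $\varphi$ come from an annular braid. The standard cords are then the generators $a_{ij}^x$ of [7], and $z_1,z_2$ play the roles of the auxiliary points $q_{n+1},q_0$ there. With central coefficients, (L) and (R) for $s=1,2$ are the four families of relations in [7, Remark 7], at $\Gamma=1$.

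**Theorem 1.** *There is an isomorphism of $R$-rings $\widehat{HC}_0(\varphi;f)\cong\widehat A(K_{\varphi,f})$. In particular, $\widehat{HC}_0(\varphi;f)$ depends only on the framed knot, and not on the open book or the braid. Its quotient with central coefficients is $A(K_{\varphi,f})$.*

The proof is in Section 3.4.

### 3.2. Examples

In both examples $n=1$ and $c=\lambda\mu^{-f}$.

**Example 1 (the unknot in any $M$).** Let $\varphi$ be the identity on $D_1$, near the cut, and on a standard path $\gamma_1$ from $q_1$ to $z_1$. Then $\varphi$ preserves standard paths. Taking $\gamma=\gamma_1$ in (L) and $\delta=\gamma_1^{-1}$ in (R) gives $ca_\eta=a_\eta=a_\eta c$. The remaining relations identify cords with the same class in $\pi_1(M)$. So the invariant has generators $a_x$ for $x\in\pi_1(M)$, subject to $a_1=1+\mu$ and $ca_x=a_x=a_xc$.

**Example 2 (cores of lens spaces).** Let $\Sigma$ be an annulus, with the cut ending on its first boundary circle. Choose standard paths $\gamma_s$ from $q_1$ to $z_s$ so that the two boundary circles, based along them, are $xm$ and $x$, where $x$ is standard. For $p\ge0$, a product $\varphi$ of boundary Dehn twists satisfies
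$$\varphi(\gamma_1)=(xm)^{-1}\gamma_1,\qquad\varphi(\gamma_2)=x^{-p-1}\gamma_2,$$
and $\pi_1(M_\varphi)=\mathbb Z/p$. Writing $a_k$ for $a_{x^k}$, the relations are
$$a_{k+p+1}=ca_k=a_kc,\qquad a_j\mu^{-1}a_{k-1}=a_{j+k-1}+c^{-1}a_{j+k},\qquad a_{j+1}a_k=a_{j+k+1}+a_{j+k}c.$$
For $p=0$ the ring is $R/(\mu^2-1)$, which agrees with the computation for $S^1\times\{\mathrm{pt}\}$ in [7, Section 4.2].

### 3.3. Properties of the defining relations

**Proposition 1.** *In $\widehat{HC}_0(\varphi;f)$, the relations* (L) *and* (R) *hold for all $\gamma,\delta\in\Pi$ with the stated endpoints, standard or not.*

**Proof.** Put $E(\gamma,\delta)=\langle\gamma\delta\rangle-c_i\langle\varphi(\gamma)\delta\rangle$. By (2.3),
$$E(\gamma,\delta_1m_k^\varepsilon\delta_2)=-E(\gamma,\delta_1\delta_2)+E(\gamma,\delta_1)\kappa_\varepsilon\langle\delta_2\rangle .$$
Induction on length gives (L) for standard $\gamma$ and all $\delta$. Symmetrically, (R) holds for all $\gamma$ and standard $\delta$.

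Write a standard cord $\eta$ from $q_i$ to $q_j$ as a product $\gamma\delta$ of standard paths meeting at $z_1$. Applying (R) and then (L) gives
$$\langle\eta\rangle=c_i\langle\varphi(\eta)\rangle c_j^{-1}.\tag{3.1}$$
Both sides are skein functions of $\eta$, since $\varphi(m_k)=m_{\varphi(k)}$ and the $c_i$ commute with $\mu$. By Lemma 1, (3.1) holds for all cords.

Now (2.3) and (3.1) give
$$E(\gamma_1m_k^\varepsilon\gamma_2,\delta)=-E(\gamma_1\gamma_2,\delta)+\langle\gamma_1\rangle\kappa_\varepsilon E(\gamma_2,\delta).$$
Induction on the length of $\gamma$ proves (L) in general. The argument for (R) is symmetric. ∎

### 3.4. Proof of Theorem 1

*Step 1: the groupoid of the exterior.* For a marked point $x$, let $\tau_x$ be the vertical arc from $x$ to $\varphi(x)$, and abbreviate $\tau_{q_i}$ to $\tau_i$. Let $\Pi_X$ be the fundamental groupoid of $X$ on the marked points. It is generated by $\Pi$ and the $\tau_x$, subject to
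$$\gamma\tau_y=\tau_x\varphi(\gamma)\quad(\gamma\in\Pi\text{ from }x\text{ to }y),\qquad\tau_{z_s}=1.$$
In particular, for $\gamma$ from $q_i$ to $z_s$ and $\delta$ from $z_s$ to $q_j$,
$$\gamma=\tau_i\varphi(\gamma),\qquad\varphi(\delta)=\delta\tau_j.\tag{3.2}$$

It is enough to impose the relations on generators of $\Pi$. As generators take one path from each $q_i$ to $z_1$, together with all paths $u$ having both ends in $\{z_1,\dots,z_b\}$. The first kind of generator eliminates the $\tau_i$. Hence $\Pi_X$ is the quotient of $\Pi$ by the relations $u=\varphi(u)$.

We take $x_0=q_1$, so that $m=m_1$ and $l_0=\tau_1\tau_{\varphi(1)}\cdots\tau_{\varphi^{n-1}(1)}$.

*Step 2: a map from the cord algebra.* For $u$ as above and a cord $\gamma u\delta$ starting at $q_i$, two uses of (L) in Proposition 1 give
$$\langle\gamma u\delta\rangle=c_i\langle\varphi(\gamma)\varphi(u)\delta\rangle=\langle\gamma\varphi(u)\delta\rangle$$
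in $\widehat{HC}_0(\varphi;f)$. So $\langle\eta\rangle$ depends only on the class of $\eta$ in $\Pi_X$. By (3.2), the relations (L) and (R) become
$$\langle\tau_i\eta\rangle=c_i\langle\eta\rangle,\qquad\langle\eta\tau_j\rangle=\langle\eta\rangle c_j\tag{3.3}$$
for all composable cords.

Therefore $\langle l_0g\rangle=\lambda\mu^{-f}\langle g\rangle$ and $\langle gl_0\rangle=\langle g\rangle\lambda\mu^{-f}$ for $g\in\pi$. Since $l=l_0m^f$, the elements $\langle g\rangle$ satisfy (2.1). We get a homomorphism $\alpha:\widehat A(K_{\varphi,f})\to\widehat{HC}_0(\varphi;f)$ with $\alpha[g]=\langle g\rangle$.

*Step 3: the inverse.* For $i=\varphi^r(1)$ with $0\le r<n$, put
$$\omega_i=\tau_1\tau_{\varphi(1)}\cdots\tau_{\varphi^{r-1}(1)},\qquad d_i=c_1c_{\varphi(1)}\cdots c_{\varphi^{r-1}(1)},$$
where both products are empty if $i=1$. For a cord $\eta$ from $q_i$ to $q_j$, set
$$F(\eta)=d_i^{-1}[\omega_i\eta\omega_j^{-1}]d_j .$$
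This is a skein function, because $\omega_km_k\omega_k^{-1}=m$.

The pair $(\omega_i\tau_i,\,d_ic_i)$ equals $(\omega_{\varphi(i)},d_{\varphi(i)})$ if $\varphi(i)\neq1$, and equals $(l_0,\lambda\mu^{-f})$ otherwise. In either case $F$ satisfies (3.3), and hence (L) and (R). So $F$ induces a homomorphism $\beta:\widehat{HC}_0(\varphi;f)\to\widehat A(K_{\varphi,f})$.

We have $\beta\alpha[g]=[g]$. By (3.3), also $\alpha\beta\langle\eta\rangle=d_i^{-1}\langle\omega_i\eta\omega_j^{-1}\rangle d_j=\langle\eta\rangle$. ∎

## 4. Finiteness properties of the invariant

Call a link in $S^1\times S^2$ a *spherical braid* if it is transverse to the fibers of some fibration over $S^1$ with fiber $S^2$. Call a knot in $\mathbb{RP}^3\#\mathbb{RP}^3$ a spherical braid if its preimage in the double cover $S^1\times S^2$ is one. The *winding number* of a knot in $S^1\times S^2$ is its class in $H_1(S^1\times S^2)=\mathbb Z$.

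**Theorem 2.** *For a framed oriented knot $K\subset M$, the following are equivalent.*

1. *The ring $\widehat A(K)$ is finitely generated.*
2. *The ring $\widehat A(K)$ is finitely presented.*
3. *Either $\pi_1(M)$ is finite, or $K$ is a spherical braid in $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$.*

**Theorem 3.** *The ring $A(K)$ is finitely presented under condition 3 of Theorem 2. It is not finitely generated if $\pi_1(M)$ is infinite and $M$ is neither $S^1\times S^2$ nor $\mathbb{RP}^3\#\mathbb{RP}^3$. For knots of winding number $w$ in $S^1\times S^2$ and a field $\Bbbk$, the following hold.*

1. *If $w$ is odd, then $A(K)\otimes\mathbb Z[\frac12]$ is always finitely presented.*
2. *If $w=0$, then the $\Bbbk$-algebra $A(K)\otimes\Bbbk$ is never finitely generated.*
3. *If $w$ is even or $\operatorname{char}\Bbbk=2$, then there is a non-local knot $K$ of winding number $w$ such that $A(K)\otimes\Bbbk$ maps onto a polynomial ring over $\Bbbk$ in infinitely many variables.*

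Part 3 with $\Bbbk=\mathbb F_2$ refutes [7, Conjecture 1] for every $w$.

In the proofs, $N$ is the normal closure of $m$ in $\pi$. We put $G=\pi/N=\pi_1(M)$, and let $C\subset G$ be the cyclic subgroup generated by the image of $l$.

### 4.1. Finite presentations

Let $B$ be either $\widehat A(K)$ or $\widehat A(K)\otimes\mathbb Z[\frac12]$. Consider the infinite matrix $([gh])_{g,h\in\pi}$ over $B$, with rows $\operatorname{row}(g)$ and columns $\operatorname{col}(h)$. The next proof borrows from automata theory the idea that a Hankel matrix of finite rank yields a finite linear representation [14].

**Proposition 2.** *Suppose that $g_1=1,g_2,\dots,g_n\in\pi$ have the following property. Every column is a right $B$-linear combination of the $\operatorname{col}(g_j)$, and every row is a left $B$-linear combination of the $\operatorname{row}(g_j^{-1})$. Then $B$ is finitely presented.*

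**Proof.** Fix a finite monoid presentation of $\pi$ whose generators include $l$ and $m$. For each generator $s$, choose $n\times n$ matrices $U_s,U'_s$ over $B$ with
$$\operatorname{col}(sg_j)=\sum_k\operatorname{col}(g_k)(U_s)_{kj},\qquad\operatorname{row}(g_i^{-1}s)=\sum_k(U'_s)_{ik}\operatorname{row}(g_k^{-1}).$$
For a word $u=s_1\cdots s_r$, put $U_u=U_{s_1}\cdots U_{s_r}$, and define $U'_u$ in the same way. Let $H_{ij}=[g_i^{-1}g_j]$. By induction on $r$, we have $(HU_u)_{ij}=[g_i^{-1}ug_j]$. Hence the following finitely many relations hold in $B$:

- (a) $HU_s=U'_sH$ for each generator $s$;
- (b) $HU_u=HU_{u'}$ for each defining relation $u=u'$ of $\pi$;
- (c) $H_{11}=1+\mu$ and $(H+HU_m)_{ij}=H_{i1}H_{1j}$;
- (d) $(HU_l)_{1j}=\lambda H_{1j}$ and $(HU_l)_{i1}=H_{i1}\lambda$.

Let $T$ be the $R$-ring generated by formal entries of $H,U_s,U'_s$, subject to (a)–(d). Adjoin $\frac12$ to $T$ if it was adjoined to $B$. Then $T$ is finitely presented, and there is an evident homomorphism $\theta:T\to B$.

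In $T$, set $\{u\}=(HU_u)_{11}$. By (a), $HU_{uvv'}=U'_u(HU_v)U_{v'}$. Together with (b), this shows that $\{u\}$ depends only on the class of $u$ in $\pi$. By (a) and (c),
$$\{uv\}+\{umv\}=\big(U'_u(H+HU_m)U_v\big)_{11}=(U'_uH)_{11}(HU_v)_{11}=\{u\}\{v\}.$$
By (a) and (d), $\{lu\}=\lambda\{u\}$ and $\{ul\}=\{u\}\lambda$.

So $[u]\mapsto\{u\}$ defines a homomorphism $\iota:B\to T$, and $\theta\iota$ is the identity. The kernel of $\theta$ is then generated by the elements $x-\iota\theta(x)$, where $x$ runs over the finitely many generators of $T$. ∎

**Corollary 1.** *Under condition 3 of Theorem 2, $\widehat A(K)$ and $A(K)$ are finitely presented. If $K\subset S^1\times S^2$ has odd winding number, both are finitely presented after tensoring with $\mathbb Z[\frac12]$.*

**Proof.** For any $g_j\in\pi$, put $e_j=g_jmg_j^{-1}$. By (2.2),
$$\begin{aligned}\operatorname{col}(e_j^\varepsilon h)&=-\operatorname{col}(h)+\operatorname{col}(g_j)\,\kappa_\varepsilon[g_j^{-1}h],\\ \operatorname{row}(ge_j^\varepsilon)&=-\operatorname{row}(g)+[gg_j]\kappa_\varepsilon\operatorname{row}(g_j^{-1}).\end{aligned}\tag{4.1}$$
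Also $\operatorname{col}(hl)=\operatorname{col}(h)\lambda$ and $\operatorname{row}(lg)=\lambda\operatorname{row}(g)$.

Assume condition 3. Then $N$ either has finite index in $\pi$ or is the fundamental group of a punctured sphere. So it is finitely generated, and is therefore generated by finitely many conjugates of $m$. Moreover $C$ has finite index in $G$. We can thus choose $g_1=1,\dots,g_n$ so that the $e_j$ generate $N$ and $\pi=\bigcup_jNg_j\langle l\rangle$. The formulas above then verify the hypothesis of Proposition 2.

Now assume that the winding number is odd. A generic sphere $\{\mathrm{pt}\}\times S^2$ meets $K$ in an odd number $n$ of points. This gives a relation $e_1^{\varepsilon_1}\cdots e_n^{\varepsilon_n}=1$ for suitable $g_j$, and after conjugating we may assume $g_1=1$. Applying (4.1) $n$ times gives $\operatorname{col}(h)\equiv-\operatorname{col}(h)$ modulo the span of the $\operatorname{col}(g_j)$. The analogous congruence holds for rows. So Proposition 2 applies once $2$ is invertible.

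Finally, making $\lambda,\mu$ central in a finitely generated ring takes finitely many relations. ∎

### 4.2. A lower bound on the number of generators

A *sign character* over a field $\Bbbk$ is a homomorphism $\chi:\pi\to\Bbbk^\times$ with $\chi(m)=-1$. In characteristic $2$ the trivial character is one. If $K$ bounds a mod $2$ chain, the intersection number with that chain gives a sign character over every field. This applies to knots of even winding number in $S^1\times S^2$.

**Proposition 3.** *If a sign character over $\Bbbk$ exists, then $A(K)\otimes\Bbbk$ needs at least $|C\backslash G/C|-1$ generators as an algebra over $R\otimes\Bbbk$.*

**Proof.** Let $V$ be the vector space with basis the double cosets other than $C$. Make $\Bbbk\oplus V$ an algebra by setting $V^2=0$. For $g\in\pi$, let $y_g$ be the basis vector of the double coset of its image, or $0$ if that double coset is $C$. The assignment
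$$\lambda\mapsto\chi(l),\qquad\mu\mapsto-1,\qquad[g]\mapsto\chi(g)y_g$$
respects (2.1) and defines a surjection onto $\Bbbk\oplus V$. Any $r$ elements of $\Bbbk\oplus V$ generate a subalgebra of dimension at most $r+1$. ∎

For $w=0$ we have $G=\mathbb Z$ and $C=1$. This proves part 2 of Theorem 3.

We use two standard consequences of geometrization [2, 10]. The group $G$ is residually finite. If it is infinite and virtually cyclic, then $M$ is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$.

**Corollary 2.** *If $A(K)$ is finitely generated and $G$ is infinite, then $M$ is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$, and $C$ is infinite.*

**Proof.** By Proposition 3 over $\mathbb F_2$, there are finitely many double cosets. Every subgroup containing $C$ is a union of double cosets, so there are finitely many such subgroups. Hence $D=\bigcap CG'$ has finite index, where $G'$ runs over the normal subgroups of finite index in $G$.

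The image of $D$ in each $G/G'$ is cyclic, so $D$ is abelian by residual finiteness. The double cosets inside $D$ are therefore ordinary cosets, and $[D:C]$ is finite. Thus $C$ has finite index in $G$. ∎

### 4.3. Spherical braids

We need the following form of Stallings' fibering criterion, due to DeBlois, Friedl and Vidussi.

**Theorem 4** ([8, Theorem 1.1]). *Let $Y$ be a compact connected orientable 3-manifold with empty or toroidal boundary, and let $\nu:\pi_1(Y)\to\mathbb Z$ be onto. If the minimal numbers of generators of the groups $\nu^{-1}(d\mathbb Z)$, $d\ge1$, are bounded, then $\nu$ is induced by a fibration $Y\to S^1$.*

The next proof constructs a covering of $X$ with a neck too long for the generating cords to cross. It uses the map from the cord algebra to the group ring found in [5]. The comparison of the two ends of a cyclic cover is in the spirit of [4].

**Proposition 4.** *If $\widehat A(K)$ is finitely generated and $G$ is infinite, then $K$ is a spherical braid.*

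**Proof.** By Corollary 2, $M$ is covered once or twice by $S^1\times S^2$, and every component of the preimage $L$ of $K$ has nonzero winding number. Let $Y$ be the exterior of $L$, and let $\nu:\pi_1(Y)\to\pi_1(S^1\times S^2)=\mathbb Z$ be the natural map. Let $\widetilde X\subset\mathbb R\times S^2$ be the corresponding infinite cyclic cover, whose fundamental group is $\ker\nu\cong N$.

We call the $\mathbb R$-coordinate *height*, and arrange that the spheres at integer heights meet the removed tubes in meridian discs. Let $\widetilde X_I$ be the part of $\widetilde X$ with height in an interval $I$. We base $\widetilde X$ at a point of height $0$, and $Y$ at its image.

Suppose that $R$ and the $[g]$, for $g$ in a finite set $\mathcal S\subset\pi$, generate $\widehat A(K)$. Represent the elements of $\mathcal S$ by loops. Up to translation, these loops have finitely many lifts to $\widetilde X$. Choose an integer $r\ge1$ such that the height varies by less than $r$ along each lift.

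*Step 1: a covering with a long neck.* Let $N_0$ be the image of $\pi_1(\widetilde X_{[-r,r]})$ in $\pi_1(\widetilde X)$. It is finitely generated. Let $Z\to\widetilde X$ be the connected covering with group $N_0$.

The inclusion of $\widetilde X_{[-r,r]}$ lifts to a homeomorphism onto a component $Z_0$ of its preimage. Let $P\subset Z_0$ be the surface of height $0$. Every loop in $Z$ is homotopic into $Z_0$, which $P$ separates. So every loop has intersection number zero with $P$. Consequently $P$ separates $Z$ into two sides $Z^+$ and $Z^-$, where $Z^+$ contains the upper half of $Z_0$.

Call a component of $\partial Z$ *branched* if it contains no closed lift of the meridian. Since $\pi_1(\partial X)$ is abelian, every lift of the meridian in an unbranched component is closed. A component that meets $Z_0$ contains a closed meridian at height $r$ or $-r$. Hence the branched components are disjoint from $Z_0$.

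Let $\Omega$ be the fiber of $Z\to X$ over $x_0$. It is a transitive right $\pi$-set. Let $\Omega^\pm$ consist of its points on branched components in $Z^\pm$. Each of these two sets is invariant under $l^{\pm1}$ and $m^{\pm1}$, and their union is the set of points moved by $m$.

*Step 2: one of $\Omega^\pm$ is empty.* The assignment
$$\lambda\mapsto l,\qquad\mu\mapsto m,\qquad[g]\mapsto g(1+m)$$
respects (2.1). It therefore makes the permutation module $\mathbb F_2[\Omega]$ a right $\widehat A(K)$-module.

Let $\omega\in\Omega^+$ and $g\in\mathcal S$. If the lift of $g$ starting at $\omega$ met $P$, it would lie in $Z_0$, by the choice of $r$. But $\omega\notin Z_0$. So $\omega g\in Z^+$. Either $m$ fixes $\omega g$, and then $\omega g(1+m)=0$, or else $\omega g$ and $\omega gm$ lie in $\Omega^+$. Thus all the generators preserve $\mathbb F_2[\Omega^+]$, and it is a submodule.

If both sets were nonempty, transitivity would give $\omega\in\Omega^+$ and $h\in\pi$ with $\omega h\in\Omega^-$. Then $\omega\cdot[h]=\omega h+\omega hm$ would be a nonzero element of $\mathbb F_2[\Omega^-]$, a contradiction. Reversing the height if necessary, we may assume that $\Omega^+$ is empty. Every component of $\partial Z$ meets $\Omega$, so all branched components lie in $Z^-$.

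*Step 3: fibering.* Let $Z'$ be the component of the preimage of $\widetilde X_{[0,\infty)}$ that contains $P$. A path of nonnegative height cannot cross $P$ downwards, so $Z'\subset P\cup Z^+$. Thus every lift of a meridian to $Z'$ is closed.

Meridians normally generate $\pi_1(\widetilde X_{[0,\infty)})$, because $[0,\infty)\times S^2$ is simply connected. So the connected covering $Z'\to\widetilde X_{[0,\infty)}$ has trivial monodromy and is a homeomorphism. It follows that $N_0$ contains the image of $\pi_1(\widetilde X_{[0,\infty)})$.

Choose $t\in\pi_1(Y)$ with $\nu(t)=1$ whose lift runs in $\widetilde X_{[0,1]}$. For $u\in\ker\nu$ and all large $j$, the loop $t^jut^{-j}$ lifts into $\widetilde X_{[0,\infty)}$, and so lies in $N_0$. Taking $j$ divisible by $d$, we see that $\nu^{-1}(d\mathbb Z)$ is generated by $N_0$ and $t^d$. By Theorem 4, $\nu$ comes from a fibration of $Y$.

On each boundary torus, $\nu$ is nonzero and kills the meridian. The fibration therefore extends over the tubes by meridian discs. This gives a fibration of $S^1\times S^2$ transverse to $L$, which induces an isomorphism on fundamental groups. Its fiber is a closed, connected, simply connected surface, hence a sphere. ∎

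Corollary 1 and Proposition 4 prove Theorem 2. Of Theorem 3, only part 3 remains.

### 4.4. Non-local knots

Let $M=S^1\times S^2$, and let $\nu:\pi\to G=\mathbb Z$ be the projection. Write $K\#J$ for $K$ with a trefoil tied into it inside a small ball, with any framing.

Call a linear representation $\rho$ of $\pi$ over $\Bbbk$ *admissible* if $1+\rho(m)$ has rank one. The passage from such representations to augmentations follows Ng [13] and Cornwell [6].

**Proposition 5.** *Suppose that $\pi$ has a sign character $\chi$ and an admissible representation $W$ over $\Bbbk$. Then $A(K\#J)\otimes\Bbbk$ maps onto $\mathcal P=\Bbbk[y_x: x\in\mathbb Z,\ x\ne0]$.*

**Proof.** The group of $K\#J$ is
$$\pi'=\langle\pi,m'\mid mm'm=m'mm'\rangle,$$
and its meridian is $m$.

On $W$, write $1+m=v\xi$ for a nonzero vector $v$ and a nonzero functional $\xi$. Then $\mu_0=\xi(v)-1$ is the eigenvalue of $m$ on $v$, so $\mu_0\neq0$. Choose a vector $v_0$ and a functional $\xi_0$ with $\xi(v_0)=1$ and $\xi_0(v)=\mu_0$.

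Consider the free $\mathcal P$-module
$$W'=(W\otimes\mathcal P)\oplus\bigoplus_{x\in\mathbb Z}\mathcal Pu_x,$$
where $g\in\pi$ acts on the new basis vectors by $gu_x=\chi(g)u_{x+\nu(g)}$. Extend $\xi$ by $\xi(u_x)=0$. Then $m$ acts on all of $W'$ as $e-1$, where $e=v\xi$.

Put $v'=v_0+u_0$. Let $\xi'$ be the extension of $\xi_0$ with
$$\xi'(u_0)=1+\mu_0-\xi_0(v_0),\qquad\xi'(u_x)=y_x\quad(x\neq0).$$
For $e'=v'\xi'$ we have
$$e^2=(1+\mu_0)e,\qquad e'^2=(1+\mu_0)e',\qquad ee'e=\mu_0e,\qquad e'ee'=\mu_0e'.\tag{4.2}$$
These identities show that $e'-1$ has the inverse $\mu_0^{-1}e'-1$, and that
$$(e-1)(e'-1)(e-1)=e+e'-ee'-e'e-1=(e'-1)(e-1)(e'-1).\tag{4.3}$$
So $m'\mapsto e'-1$ extends the action to $\pi'$.

The longitude $l'$ of $K\#J$ commutes with $e$. Hence $l'v=l'ev_0=el'v_0=\lambda_0v$, where $\lambda_0=\xi(l'v_0)$. The same argument for $l'^{-1}$ shows that $\lambda_0$ is a unit. From $el'=l'e=\lambda_0e$ we also get $\xi l'=\lambda_0\xi$. Therefore the assignment
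$$\lambda\mapsto\lambda_0,\qquad\mu\mapsto\mu_0,\qquad[g]\mapsto\xi(gv)$$
respects (2.1).

Pick $t\in\pi$ with $\nu(t)=1$. Since $e'=1+m'$, the image of our homomorphism contains
$$\xi(e't^xe'v)=\mu_0\big(\xi_0(t^xv_0)+\chi(t)^xy_x\big)$$
for every $x\ne0$. So it contains every $y_x$. ∎

**Lemma 2.** *Let $w$ be the winding number of $K$. An admissible representation over $\Bbbk$ exists in each of the following cases:*

1. *$w$ is even;*
2. *$|w|\ge2$ and $\operatorname{char}\Bbbk=2$;*
3. *$K$ is the knot with $w=\pm1$ constructed below, and $\operatorname{char}\Bbbk=2$.*

**Proof.** *Case 1.* There is a homomorphism $\pi\to\mathbb Z/2$ that is nonzero on $m$. Let the generator of $\mathbb Z/2$ act on $\Bbbk^2$ by $(a,a')\mapsto(-a',-a)$.

*Case 2.* Write $\pi=N\rtimes\langle t\rangle$ and put $W=H_1(N;\Bbbk)\oplus\Bbbk$. Let $t$ act by conjugation on the first summand and trivially on the second. Let $u\in N$, with homology class $\bar u$, act by $(z,a)\mapsto(z+a\bar u,a)$. This is a representation, and $1+m$ acts by $(z,a)\mapsto(a\bar m,0)$.

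It remains to see that $\bar m\ne0$. In the $|w|$-fold cyclic cover of $S^1\times S^2$, the knot lifts to $|w|$ homologous components. The component encircled by the lift of $m$, together with one other component, bounds a mod $2$ chain. Intersection with this chain is a homomorphism $N\to\mathbb Z/2$ that is nonzero on $m$.

*Case 3.* Take the seven-strand braid $\sigma_1^3\sigma_3^3\sigma_4^3\sigma_6^3$, read upwards in $D^2\times[0,1]\subset S^2\times[0,1]$. It sends the positions $1,\dots,7$ to $2,1,5,3,4,7,6$. At both the bottom and the top, join position $2$ to $3$ and position $5$ to $6$.

The resulting tangle has three arcs. They run from bottom $1$ to bottom $4$, from top $4$ to top $7$, and from bottom $7$ to top $1$. Gluing the two boundary spheres gives a knot. It crosses the gluing sphere upwards at $1$ and $7$ and downwards at $4$, so $w=1$. Its reverse has $w=-1$.

Using matrix units $E_{ij}$, define involutions in $GL_3(\mathbb F_2)$ by
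$$a_1=1+E_{12},\quad a_2=1+E_{12}+E_{13},\quad a_3=1+E_{13},\quad b_1=1+E_{21},\quad b_2=1+E_{31}.$$
Label the strands at the bottom of the braid by
$$(a_1,\ b_1,\ b_1,\ a_2,\ b_2,\ b_2,\ a_3),$$
and propagate the labels by the Wirtinger relations. Orientations play no role, since the labels are involutions.

Each of the pairs $(a_1,b_1)$, $(b_1,a_2)$, $(a_2,b_2)$, $(b_2,a_3)$ has the form $(1+e,1+e')$, where $e,e'$ satisfy (4.2) with $\mu_0=1$. By (4.3), each pair satisfies the braid relation. Three half twists return such a pair of labels to itself. So the labels at the top of the braid equal those at the bottom, and they match along all four joining arcs.

The relation from the sphere holds because $a_1a_2a_3=1$. The generator from the $S^1$-direction can be sent to $1$, because the top and bottom labels agree. This defines a homomorphism $\pi\to GL_3(\mathbb F_2)$ sending $m$ to a conjugate of $1+E_{12}$, which is admissible. ∎

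**Proof of Theorem 3, part 3.** Suppose that $w$ is even or $\operatorname{char}\Bbbk=2$. Then a sign character exists. If $w\ne\pm1$, Lemma 2 and Proposition 5 apply to $K\#J$ for every $K$ of winding number $w$. If $w=\pm1$, they apply to the knot of Case 3.

Knots with $w\ne0$ are non-local. For $w=0$, let $K$ be a Whitehead double of $S^1\times\{\mathrm{pt}\}$. Adjacent lifts of $K\#J$ to $\mathbb R\times S^2$ have linking number $\pm1$, whereas the lifts of a local knot lie in disjoint balls. So $K\#J$ is non-local. ∎

### 4.5. Torus knots and augmentations

Cui and Wang showed that $q-1$ generators suffice for the $(p,q)$-torus knot in $S^1\times S^2$, where $q\ge1$ [7, Theorem 7]. This knot has winding number $q$, so Proposition 3 over $\mathbb F_2$ shows that their bound is sharp.

**Corollary 3.** *For the $(p,q)$-torus knot $K$ with $q\geq1$, the least number of generators of $A(K)$ as an $R$-algebra is $q-1$.*

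The augmentation numbers of [7] count ring homomorphisms $A(K)\to\mathbb Z/d$ with prescribed values on the coefficients. They were defined there only when $A(K)$ is finitely generated. Parts 1 and 3 of Theorem 3 give the following.

**Corollary 4.** *If $K\subset S^1\times S^2$ has odd winding number and $d$ is odd, then there are finitely many ring homomorphisms $A(K)\to\mathbb Z/d$. For every winding number, there is a non-local knot with infinitely many ring homomorphisms $A(K)\to\mathbb Z/2$.*

Theorem 2 is a complete classification for $\widehat A$, but we have not obtained one for $A$ in the two exceptional manifolds. The proof of Proposition 4 does not descend to $A(K)$, because $\lambda$ and $\mu$ need not act centrally on $\mathbb F_2[\Omega]$.

**Question 1.** If $K\subset S^1\times S^2$ and $A(K)$ is finitely generated, must $K$ be a spherical braid?
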